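# Policy Targeting under Network Contagion

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies whom to treat when adoption spreads through a network and peer effects are unknown. Cascades may travel any distance, equilibria may be multiple, and welfare may jump at tipping points. The data are the final outcomes of one experiment on one network. I derive an exact conditional likelihood for the peer effects, and show that a few extra random seeds offset estimation error however unstable the contagion is. The resulting policy competes with the best of all $2^n$ allocations. With bounded degree, a Bernoulli experiment of size $n_e$ gives regret of order $\sqrt{\log n_e/n_e}$. Over all designs, with smooth responses and maximum degree $\mathcal N$, the minimax regret is $\min\{\mathcal N/\sqrt n,(\mathcal N/n)^{1/3}\}$ up to a logarithmic factor, and it vanishes if and only if $\mathcal N/n\to0$. When peer effects have diminishing returns, individualized rules can be learned without observing the population network.

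## 1 Introduction

A policymaker wants to spread a technology by giving it to selected individuals, the seeds. Their friends may adopt, then the friends of those friends, and so on. She does not know how strongly people respond to their peers, and she has one experiment from which to find out. This paper asks how close she can come to the best allocation.

Viviano (2025) develops the theory of this problem for exogenous spillovers, where an outcome depends on friends' treatments but not on friends' outcomes. His regret bound is of order $\sqrt{\mathrm{VC}(\Pi)/n_e}$ for a policy class $\Pi$ on networks of bounded degree. He leaves endogenous interactions as an open problem. They are the usual motive for seeding, and they raise two difficulties.

The first is dependence. Friends' outcomes are determined jointly, and a single shock can change a large share of them. The data may be one draw of a global cascade, to which no law of large numbers applies. The second is instability. The best allocation often sits just beyond a tipping point, so an arbitrarily small estimation error can cost a constant share of welfare. A common response to both is to assume that interactions are weak, which excludes the cases in which seeding matters most.

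I make no such assumption. To handle dependence, I look at adopters whose adopting friends were all seeds. For the rest of the network it is irrelevant whether such a person was seeded or adopted voluntarily. Conditional on the entire vector of outcomes, the experimental assignments of these people turn out to be independent coin flips, with odds that reveal the peer effect. To handle instability, I plan under an optimistic estimate and then add random seeds at a rate proportional to the width of the confidence band. The true contagion with these extra seeds dominates the optimistic one.

The paper makes three contributions.

1. **Regret without stability.** On every network, regret is bounded by the observable cost of the extra seeds (Theorem 3.3). The policy class is unrestricted. For Bernoulli experiments with bounded degree, the bound is of order $\sqrt{\log n_e/n_e}$ (Theorem 3.4).

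2. **The minimax rate.** Suppose there are $K$ types and responses are Lipschitz in the share of adopting friends. Let $m=\min\{n_e,n/\mathcal N\}$. The minimax regret over all designs and decision rules is
$$\min\Big\{\sqrt{K\mathcal N/m},\ (K/m)^{1/3}\Big\}$$
up to a factor $\sqrt{\log m}$ (Theorems 3.5 and 3.6). The lower bound uses spillovers that travel a single step. Unrestricted cascades are therefore almost no harder to target than exogenous spillovers.

3. **Targeting without the network.** Under diminishing returns, a survey whose size does not depend on $n$ replaces the population network (Theorem 4.1).

These results need structure that Viviano (2025) does not. Outcomes are binary, peers are complements, seeding ensures adoption, and people of the same type share a threshold distribution. Section 4.2 shows that an error in the last assumption raises regret only proportionally.

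This paper belongs to the literature on statistical treatment choice (Manski, 2004; Kitagawa and Tetenov, 2018; Athey and Wager, 2021). The closest work is Wang (2024), who targets the least favorable equilibrium of a parametric game of complements. Under regularity conditions, his sampling error is of order $\log n/\sqrt n$. Kitagawa and Wang (2023) study parametric sequential games. Ananth (2026) studies global rules under local exposure mappings, with bounds that grow with the target population. Chen and You (2026) use independent clusters and bound plug-in regret by estimation error times a sensitivity factor. To my knowledge, no earlier guarantee allows nonparametric peer effects of arbitrary strength with data from a single cascade.

The paper also connects to the econometrics of social interactions (Manski, 1993). Inference from one large network typically rests on weak dependence (Xu, 2018; Leung, 2022). Gao and Li (2026) avoid this in network formation games by using inequalities that hold in every equilibrium. Isolating observations in which others' actions are pinned down goes back to Tamer (2003). Berry et al. (2019) use a related idea for contagion thresholds. Work on influence maximization (Kempe, Kleinberg and Tardos, 2003) learns diffusion parameters from many cascades (Zhang et al., 2021; Kagan, Levina and Zhu, 2024).

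Several tools have precedents. Adding random seeds is the sprinkling device of percolation theory (Ajtai, Komlós and Szemerédi, 1982). Akbarpour, Malladi and Saberi (2025) show that extra seeds can substitute for network information. Guo, Huang and Zhang (2019) combine stochastic dominance with shaded estimates to learn auctions. My design resolves conflicts by priority, as in Kandiros et al. (2024). Eckles et al. (2022) and Alimohammadi, Borgs and Saberi (2022) use local network samples for independent cascades.

Section 2 describes the problem. Section 3 presents the method and the main results, and Section 4 the extensions. Section 5 concludes. Longer proofs are in Appendix A.

## 2 Problem description

### 2.1 Outcome model with contagion

There are $n$ individuals in an undirected network. Individual $i$ has friends $N_i$, and $\mathcal N\ge1$ bounds the degrees $|N_i|$. The population is divided into $K$ observed cells $V_1,\dots,V_K$ of sizes $n_1,\dots,n_K$. Members of cell $z$ share their covariates and their degree $l_z$. I write $z(i)$ for the cell of $i$.

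For an adoption profile $y\in\{0,1\}^n$, the exposure of $i$ is $S_i(y)=\sum_{j\in N_i}y_j$. Individual $i$ wants to adopt when her exposure reaches an unobserved threshold $\Theta_i\in\{0,\dots,|N_i|\}\cup\{\infty\}$.

**Assumption 2.1 (Contagion).** The thresholds are independent, with $P(\Theta_i\le s)=p_{z(i)}(s)$. Each response function $p_z$ is unknown and *admissible*: it is nondecreasing, takes values in $[0,1-\eta]$, and satisfies $p_z(s+1)-p_z(s)\le\Lambda/l_z$. The constants $\eta\in(0,1)$ and $\Lambda\in(0,\infty]$ are known.

The constant $\eta$ says that some people never adopt voluntarily. The value $\Lambda=\infty$ imposes no smoothness, and a finite $\Lambda$ is needed only for the cube-root upper bound. The model covers independent cascades, fractional thresholds and complex contagions in which several friends are needed.

Each individual is seeded ($D_i=1$), left free ($D_i=0$), or withheld from the product ($D_i=-1$). A profile $y$ is an *equilibrium* if seeds adopt, withheld individuals do not, and
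$$y_i=1\{S_i(y)\ge\Theta_i\}\qquad\text{for every free }i.$$
Seeding thus sets a threshold to zero, and withholding sets it to infinity.

Best responses are monotone, so a least equilibrium $\underline Y(D)$ exists. It is reached by diffusion from the seeds, and it rises when thresholds fall. It also lies below any profile that weakly exceeds its own best response.

### 2.2 Sampling and experiment

The researcher draws an assignment $D$ and, in each cell, a set $I_z\subseteq V_z$ of *focal* individuals. She observes the assignments and final outcomes of focal individuals and their friends. She does not observe adoption times.

**Assumption 2.2 (Experiment).** The assignment and the focal sets are independent of the thresholds, and the following hold.

1. No two members of $I_z$ are friends, and $\mathbb E\sum_z|I_z|\le m$ for a known $m\ge3$.
2. Given $I_z$ and $(D_j)_{j\notin I_z}$, members of $I_z$ are seeded independently with known probability $\gamma\in(0,1)$ and are otherwise free.
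3. The outcome is $Y=\sigma(\mathcal E,\omega)\in\mathcal E$, where $\mathcal E$ is the set of equilibria, $\sigma$ is an unknown function, and $\omega$ is independent of all other variables.

The third condition allows the least equilibrium, the greatest, or any lottery over equilibria. It requires that selection depend on thresholds and assignments only through $\mathcal E$.

### 2.3 Policy targeting

A policy is a seed vector $d\in\{0,1\}^n$. Given known benefits and costs $b_i,c_i\in[0,1]$, welfare is
$$W_p(d)=\frac1n\sum_{i=1}^n\Big(b_i\,P_p\big(\underline Y_i(d)=1\big)-c_id_i\Big).$$
This is both the welfare reached by diffusion and the worst case over equilibria. Thresholds at deployment are drawn afresh, so the experiment has no carryover.

Let $\Pi\subseteq\{0,1\}^n$ be any nonempty set of benchmark policies. The regret of a possibly randomized, data-dependent seed vector $\tilde d$ is
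$$\mathrm{Reg}=\max_{d\in\Pi}W_p(d)-\mathbb E\big[W_p(\tilde d)\mid\text{data}\big].$$
It never exceeds 2. The choice $\Pi=\{0,1\}^n$ gives the first best. Until Section 4.1, the policymaker observes the network.

**Example 2.1 (Plug-in rules fail).** Take a complete network with $b_i=c_i=1$ and
$$p^a(s)=\min\{0.9,\ 4(s/(n-1)-a)_+\},\qquad 0<a\le1/4.$$
With $k$ seeds, welfare is at most $0.9(1-k/n)$, and it is zero if $k\le a(n-1)$.

Suppose instead that $k/n\to t\in(a,1/2]$. For every $x\in[t,\,t+0.9(1-t))$,
$$t+(1-t)\min\{0.9,4(x-a)\}>x.$$
By the Glivenko–Cantelli theorem the cascade passes all these shares, and welfare tends to $0.9(1-t)$. The optimal seed share therefore tends to $a$.

Let the truth be $a=1/4$ and the estimate any fixed $a'<1/4$. For large $n$, the plug-in rule earns zero. Its regret tends to $0.675$, although its estimation error $4(a-a')$ can be arbitrarily small. The same happens on a union of large cliques.

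## 3 Optimistic planning with a top-up

Throughout, $C$, $C_0$ and $c$ denote positive universal constants.

### 3.1 Identification

Call a focal individual a *clean adopter* if she adopts and all of her adopting friends are seeds. She may or may not be a seed herself. Define
$$\phi(x)=\frac{(1-\gamma)x}{\gamma+(1-\gamma)x},\qquad\text{so that }\phi'(x)\ge\gamma(1-\gamma)\text{ on }[0,1].$$

**Lemma 3.1 (Exact conditional likelihood).** *Let Assumptions 2.1 and 2.2 hold, and fix a cell $z$. Conditional on $I_z$, on $(D_j)_{j\notin I_z}$ and on the entire vector $Y$, the assignments of the clean adopters in $I_z$ are independent. Clean adopter $i$ is free with probability $\phi\big(p_z(S_i(Y))\big)$.*

*Proof.* Condition on $I_z$ and $(D_j)_{j\notin I_z}$, and fix a possible outcome $y$. Friends of members of $I_z$ lie outside $I_z$. Hence $y$ determines the set $H\subseteq I_z$ of clean adopters. For $i\in H$, the exposure $s_i=S_i(y)$ equals her number of seeded friends. Let
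$$G_i=\{D_i=1\}\cup\{D_i=0,\ \Theta_i\le s_i\}.$$
If $Y=y$, then $G_i$ holds for every $i\in H$.

Let $\mathcal E'$ be the equilibrium set when all of $H$ is seeded and nothing else changes. On $\bigcap_{i\in H}G_i$ we have $\mathcal E=\mathcal E'$. Indeed, in any equilibrium of either game, $i\in H$ has at least $s_i$ adopting friends, so both games require her to adopt. The conditions for everyone else coincide. Therefore
$$\{Y=y\}=\{\sigma(\mathcal E',\omega)=y\}\cap\bigcap_{i\in H}G_i.\tag{1}$$

The first event on the right does not involve the pairs $(D_i,\Theta_i)$, $i\in H$. These pairs are independent of each other and of the remaining variables. Conditioning on $Y=y$ thus conditions each pair on $G_i$ alone, and $P(D_i=0\mid G_i)=\phi(p_z(s_i))$. ∎

The lemma turns one realization of a globally dependent system into independent Bernoulli observations. It involves no approximation and no restriction on the network.

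### 3.2 Regret on an arbitrary network

The next lemma takes the place of a stability condition. I write $\vee$ for the coordinatewise maximum.

**Lemma 3.2 (Top-up).** *Let $p$ be admissible. Let $q_z$ be nondecreasing functions with values in $[0,1]$ such that $q_z\le p_z+w_z$, for constants $w_z\ge0$. Put*
$$\epsilon_z=\min\{1,w_z/\eta\},\qquad\bar\epsilon=\frac1n\sum_zn_z\epsilon_z.$$
*Draw $B_i\sim\mathrm{Bern}(\epsilon_{z(i)})$ independently. Then, for every $d$ and $i$,*
$$P_p\big(\underline Y_i(d\vee B)=1\big)\ge P_q\big(\underline Y_i(d)=1\big),\qquad\mathbb E\,W_p(d\vee B)\ge W_q(d)-\bar\epsilon.$$

*Proof.* Replace $\Theta_i$ by zero when $B_i=1$. The new thresholds are independent, with distribution functions
$$p_z+\epsilon_z(1-p_z)\ge\min\{1,p_z+w_z\}\ge q_z.$$
They can therefore be coupled to lie below independent thresholds drawn from $q$. Monotonicity of the least equilibrium gives the first claim. The extra seeds cost at most $\bar\epsilon$ per person in expectation, which gives the second. ∎

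Let $M_{zs}$ be the number of clean adopters in $I_z$ with exposure $s$. Let $\hat\phi_{zs}$ be the share of them who are free.

**Algorithm 1 (Optimistic planning with a top-up).**

1. Let $\mathcal C_z$ be the set of admissible functions $q$ such that
$$\big|\phi(q(s))-\hat\phi_{zs}\big|\le\sqrt{\log m/M_{zs}}\quad\text{whenever }M_{zs}\ge1.\tag{2}$$
2. Set $\bar p_z(s)=\sup_{q\in\mathcal C_z}q(s)$ and $w_z=\sup_{q,q'\in\mathcal C_z}\max_s|q(s)-q'(s)|$. Set both to zero if $\mathcal C_z$ is empty.
3. Choose a plan $\hat d\in\arg\max_{d\in\Pi}W_{\bar p}(d)$.
4. Deploy $\hat d\vee B$, with the top-up $B$ drawn as in Lemma 3.2.

**Theorem 3.3 (Regret on any network).** *Let Assumptions 2.1 and 2.2 hold. For every network and every $\Pi$, Algorithm 1 satisfies $\mathrm{Reg}\le\bar\epsilon$ with probability at least $1-2/m$. In particular,*
$$\mathbb E[\mathrm{Reg}]\le\mathbb E[\bar\epsilon]+4/m.$$

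*Proof.* Condition as in Lemma 3.1. By Hoeffding's inequality, $p_z$ violates any one constraint in (2) with probability at most $2m^{-2}$. There are at most $|I_z|$ constraints. Taking expectations and summing over cells, we have $p_z\in\mathcal C_z$ for all $z$ with probability at least $1-2/m$.

On this event, $p_z\le\bar p_z\le p_z+w_z$. For any $d\in\Pi$, Lemma 3.2, the definition of $\hat d$ and monotonicity give
$$\mathbb E_BW_p(\hat d\vee B)+\bar\epsilon\ \ge\ W_{\bar p}(\hat d)\ \ge\ W_{\bar p}(d)\ \ge\ W_p(d).\qquad∎$$

The bound is computed from the data. It involves neither the complexity of $\Pi$ nor a social multiplier. If $\Pi$ encodes a constraint, the deployed policy departs from $\Pi$ by at most $n\bar\epsilon$ seeds in expectation, and their cost is included in the regret.

### 3.3 Bernoulli experiments

Consider first the usual experiment. Each individual is seeded independently with probability $\gamma$, and nobody is withheld. Each is sampled independently with probability $n_e/n$, and sampled individuals report on themselves and their friends.

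Without looking at assignments or outcomes, let $I_z$ be a maximal set of sampled members of $V_z$ no two of whom are friends or share a friend. This requires only the friend lists of sampled individuals. Take $m=n_e\ge3$.

**Theorem 3.4 (Bernoulli experiments).** *Let Assumption 2.1 and Assumption 2.2(3) hold, and let $\delta=\gamma\min\{\gamma,(1-\gamma)\eta\}^{\mathcal N}$. In this experiment, Algorithm 1 satisfies*
$$\mathbb E[\mathrm{Reg}]\le\frac{C\,\mathcal N}{\eta\,\gamma(1-\gamma)}\sqrt{\frac{K\log n_e}{\delta\,n_e}}.$$

*Proof.* See Appendix A.1. ∎

For bounded degree, regret against the first best is of order $\sqrt{K\log n_e/n_e}$. The constant $\delta$ measures overlap. It is exponentially small in the degree, as is the overlap constant of Viviano (2025) when outcomes depend freely on the number of treated friends. A better design removes this exponential dependence.

### 3.4 Optimal design and minimax regret

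Now let the researcher choose the experiment. She may withhold the product from some people while it runs, as in a phased rollout, and she may record at most $n_e$ outcomes. Define
$$m=\min\{n_e,\ n/\mathcal N\}.$$

The design fixes each focal individual's exposure by seeding some of her friends and withholding the rest. Neighborhoods overlap, so these requests conflict. Individuals with very low or very high target exposures are served first, because they can tolerate the fewest friends already assigned.

**Theorem 3.5 (Upper bound).** *Let Assumption 2.1 and Assumption 2.2(3) hold, and let $m\ge3$. On every network with degrees at most $\mathcal N$, there is a design recording at most $m$ outcomes under which Algorithm 1 satisfies*
$$\mathbb E[\mathrm{Reg}]\le\frac C\eta\min\left\{\sqrt{\frac{K\mathcal N\log m}{m}},\ \ (1+\Lambda)\Big(\frac{K\log m}{m}\Big)^{1/3}\right\}.$$

*Proof.* Appendix A.2 constructs the design. ∎

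For the converse, a *procedure* first chooses any assignment in $\{1,0,-1\}^n$ and any set of at most $n_e$ outcomes to record. It then maps the data to a seed vector. Both steps may be randomized and may use the network.

**Theorem 3.6 (Lower bound).** *Let $\eta\le1/2$, $\Lambda\ge1$, $K\ge3$, $\mathcal N\ge C_0$ and $m\ge C_0K$. There are benefits, costs and a network with degrees at most $\mathcal N$ and at most $K$ cells such that, for $\Pi=\{0,1\}^n$, every procedure satisfies*
$$\sup_{p\text{ admissible}}\mathbb E[\mathrm{Reg}]\ge c\min\left\{\sqrt{\frac{K\mathcal N\log\mathcal N}{m}},\ \ \Big(\frac{K\log(m/K)}{m}\Big)^{1/3}\right\}.$$
*This holds even if spillovers are known to travel only one step.*

*Proof.* See Appendix A.3. ∎

For fixed $\eta$ and finite $\Lambda$, the two bounds differ by at most a factor of order $\sqrt{\log m}$. They agree up to a constant when $\mathcal N$ and $m/K$ are at least fixed powers of $m$.

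**Corollary 3.7 (When targeting can be learned).** *Fix $K\ge3$, $\eta\le1/2$ and $1\le\Lambda<\infty$, and let $n_e=n\to\infty$. The minimax regret against the first best, over networks with degrees at most $\mathcal N$, tends to zero if and only if $\mathcal N/n\to0$.*

*Proof.* Sufficiency follows from Theorem 3.5. If $\mathcal N\ge an$ along a subsequence for some $a>0$, apply Theorem 3.6 with the smaller degree bound $\lfloor n\min\{a,1/(C_0K)\}\rfloor$. Then $m$ is bounded, and the lower bound stays away from zero. ∎

## 4 Main extensions

### 4.1 Targeting without the population network

Suppose now that links in the population are unobserved. The class $\Pi$ consists of individualized rules $d_i=\pi(X_i)$, where $X_i$ are observed covariates and the rules have VC dimension $v\ge1$. Suppose also that peer effects have diminishing returns, meaning that each $p_z$ is concave. Cascades may still reach a large share of the population.

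Run Steps 1 and 2 of Algorithm 1, for example on the experiment of Section 3.3. Let $q_z$ be the least concave majorant of $\bar p_z$. Fix integers $T,n_s\ge2$, set $\rho=\log T/T$, and let $B'$ have independent $\mathrm{Bern}(\rho)$ entries.

Let $g_i(d)$ be the probability under $q$ that $i$ adopts in the least equilibrium when everyone at distance greater than $T$ from $i$ is withheld. Put $h_i(d)=\mathbb E\,g_i(d\vee B')$. This quantity depends only on the ball of radius $T$ around $i$.

Independently of the experiment, draw $n_s$ individuals uniformly with replacement and survey their balls. Choose $\hat\pi$ to maximize the sample mean of $b_ih_i(\pi)-c_i\pi(X_i)$. Deploy $\hat\pi\vee B'\vee B$, which uses only each person's covariates and cell.

**Theorem 4.1 (Unobserved network).** *Let Assumptions 2.1 and 2.2 hold, with every $p_z$ concave. Then*
$$\mathbb E[\mathrm{Reg}]\le\mathbb E[\bar\epsilon]+\frac4m+\frac{1+\log T}{T}+C\sqrt{\frac{v\,T\log\big(n_s(\mathcal N+1)\big)}{n_s}}.$$

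*Proof.* See Appendix A.4. ∎

The term $\mathbb E[\bar\epsilon]$ obeys the bound of Theorem 3.4 in that experiment. The survey reaches at most $n_s(\mathcal N+1)^T$ people, however large the population is. The proof shows that random seeds make any concave contagion local: they recover all but a fraction $(1-\rho)^T$ of the adoption lost by truncating at distance $T$.

### 4.2 Misspecified and correlated thresholds

Thresholds may differ within a cell or be correlated among friends. Suppose that they have an arbitrary joint distribution such that, for some admissible $p$ and a known $\Delta\le\eta/2$,
$$\big|P(\Theta_i\le s\mid\Theta_{-i})-p_{z(i)}(s)\big|\le\Delta\quad\text{almost surely, for all }i,s.\tag{3}$$
Modify Algorithm 1 in three ways:

- In (2), allow $q(s)$ to be replaced by any point of $[0,1]$ within $\Delta$ of it.
- Plan under $\bar p+\Delta$.
- Use $\epsilon_z=\min\{1,2(w_z+2\Delta)/\eta\}$.

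**Proposition 4.2.** *Under (3) and Assumption 2.2, Theorem 3.3 holds for the modified algorithm, with regret measured by true welfare. Theorems 3.4 and 3.5 hold with $\eta/2$ in place of $\eta$ and an additional term $C\Delta/\eta$.*

*Proof.* See Appendix A.5. ∎

Misspecification is therefore not amplified by the cascade. The proposition also covers continuous covariates, by grouping similar individuals into cells.

### 4.3 Other treatments, hubs and computation

**Remark 1 (Treatments with exogenous spillovers).** Let there also be an ordinary treatment $a\in\{0,1\}^n$, such as an information session. Let the cell $z(i,a)$ record $a_i$ and the number of treated friends. This adds contagion to the binary-outcome version of Viviano's model. Lemmas 3.1 and 3.2 apply conditional on $a$. Planning over pairs $(a,d)$ then gives Theorem 3.3 with the bound $n^{-1}\sum_i\max_a\epsilon_{z(i,a)}$.

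**Remark 2 (Hubs).** Seed everyone with more than $L$ friends, both in the experiment and at deployment. This lowers the welfare of any policy by at most the population share of these hubs. Delete them, and refine the cells by the number of hub friends. The remaining network satisfies Assumption 2.1 with degrees at most $L$, so the results above apply to it.

**Remark 3 (Computation).** Step 3 is the targeting problem with known responses, which is NP-hard in general (Kempe, Kleinberg and Tardos, 2003). An additive optimization error simply adds to the regret.

With concave responses, one may plan under the concave majorant $q$ of Section 4.1. Expected adoption is then submodular, so the greedy algorithm approximates the best $k$ seeds within a factor arbitrarily close to $1-1/e$. By Lemma 3.2, the same factor holds under the true model on the coverage event, with $n\bar\epsilon$ extra seeds in expectation.

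## 5 Conclusions

Near-optimal targeting under contagion does not require weak interactions, a unique equilibrium or repeated cascades. One experiment identifies the peer effects through an exact conditional likelihood, and a small random top-up protects the plan against tipping points. The resulting regret is minimax optimal up to a logarithmic factor.

Three questions remain open. The polynomial dependence on the degree in Theorem 3.5 uses withholding, and I do not know whether seeding alone can achieve it. For small degrees, a factor $\sqrt{\log m}$ separates the upper and lower bounds. Finally, the survey in Theorem 4.1 grows exponentially with its radius, and a more selective survey may suffice.

## Appendix A Derivations

I use three facts repeatedly. First, since $\phi'\ge\gamma(1-\gamma)$, any $q,q'\in\mathcal C_z$ satisfy
$$|q(s)-q'(s)|\le\frac{2}{\gamma(1-\gamma)}\sqrt{\frac{\log m}{M_{zs}}}\quad\text{if }M_{zs}\ge1.\tag{4}$$
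Second, a binomial variable with mean at least $\mu$ falls below $\mu/2$ with probability at most $e^{-\mu/8}$. Third, by Cauchy–Schwarz,
$$\sum_z\frac{n_z}{n}\sqrt{\frac{n}{n_z}}\le\sqrt K.\tag{5}$$

### A.1 Proof of Theorem 3.4

Assume $\mathcal N\le n_e$, since otherwise the bound is trivial. Conditions 1 and 2 of Assumption 2.2 hold by construction. A ball of radius two has at most $\mathcal N^2+1$ members. So $|I_z|$ is at least the number sampled in $V_z$ divided by $\mathcal N^2+1$. Put
$$\mu_z=\frac{\delta\,n_e\,n_z}{2n(\mathcal N^2+1)}.$$
Then $\delta|I_z|\ge\mu_z$, except with probability at most $e^{-\mu_z/8}$.

Fix $s\le l_z$ and an ordering of each person's friends. For $i\in I_z$, consider the event that $i$ and her first $s$ friends are seeded, while her other friends are free and have infinite thresholds. It has probability at least
$$\gamma^{s+1}\big((1-\gamma)\eta\big)^{l_z-s}\ge\delta.$$
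On this event, $i$ is a clean adopter with exposure $s$ in every equilibrium. Given $I_z$, these events are independent across $i$, because they involve disjoint sets of people. Hence $M_{zs}$ stochastically dominates $\mathrm{Bin}(|I_z|,\delta)$.

If $\mu_z\ge16\log n_e$, then $\min_sM_{zs}\ge\mu_z/2$ except with probability at most $(\mathcal N+2)n_e^{-2}\le2/n_e$. By (4),
$$\mathbb E[\epsilon_z]\le\frac{C}{\eta\gamma(1-\gamma)}\sqrt{\frac{\log n_e}{\mu_z}}+\frac2{n_e}.$$
If $\mu_z<16\log n_e$, the same bound holds because $\epsilon_z\le1$. Average over cells using (5) and apply Theorem 3.3. ∎

### A.2 Proof of Theorem 3.5

Fix an integer $J\ge1$ and put $\xi=KJ\log m/m$. I construct a design with
$$\mathbb E[\bar\epsilon]\le\frac C\eta\Big(\sqrt\xi+\frac\Lambda J\,1\{J\le\mathcal N\}\Big),\tag{6}$$
where the second term is zero if $J>\mathcal N$. The theorem follows from Theorem 3.3 by taking $J=\mathcal N+1$ or $J=\lceil(m/(K\log m))^{1/3}\rceil$. I may assume $\xi\le1$, so that $J\le m$. Set
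$$\beta=\frac{m}{384\,Jn},\qquad\theta=\frac1{32\,J\log m}.$$

**Target exposures.** Order the points $(j-\frac12)/J$, $1\le j\le J$, as $u_1,\dots,u_J$ so that $x_t=\min\{u_t,1-u_t\}$ is nondecreasing. Then $x_t\ge t/(4J)$. The $t$-th target in cell $z$ is $s_{zt}=\lfloor u_t(l_z+1)\rfloor$.

If $J\ge l_z+1$, every exposure is a target. Otherwise, every exposure is within $(l_z+1)/(2J)+1/2\le2l_z/J$ of a target.

**Loads.** The load that individual $k$ places on cell $z$ is
$$L(k,z)=\big|(N_k\cup\{k\})\cap V_z\big|+\frac1{l_z+1}\sum_{i\in V_z}|N_i\cap N_k|.$$
Summing over $k$ gives
$$\sum_kL(k,z)\le n_z(\mathcal N+1)+n_z\mathcal N\le3\mathcal Nn_z.\tag{7}$$

Call $k$ *heavy* if $L(k,z)>\theta n_z$ for some $z$. By (7), at most $3\mathcal NK/\theta$ individuals are heavy. Discard every cell in which more than a quarter of the members are heavy. Since $\mathcal N\le n/m$, the discarded cells contain at most $12\mathcal NK/\theta\le384\,\xi n$ individuals.

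**The design.** Proceed in stages $t=1,\dots,J$. In stage $t$, call $i\in V_z$ *available* if all of the following hold:

- she is not heavy;
- she is neither focal nor a friend of a focal individual;
- fewer than $x_t(l_z+1)$ of her friends have been assigned.

In stage $t$, visit each remaining cell $z$ and repeat the following step $\lfloor\beta n_z\rfloor$ times. If fewer than $n_z/2$ members are available, drop the cell permanently. Otherwise, draw an available member uniformly and make her focal. Seed or withhold each of her unassigned friends so that exactly $s_{zt}$ of her friends are seeds.

This is feasible. If $a$ of her friends were already assigned, then $a<u_t(l_z+1)$ and $a<(1-u_t)(l_z+1)$. These inequalities give $a\le s_{zt}$ and $a\le l_z-s_{zt}$.

After the last stage, seed each focal individual independently with probability $\gamma=1/2$, and leave everyone else who is unassigned free. There are at most $J\beta n\le m$ focal individuals, and no two are friends. Conditions 1 and 2 of Assumption 2.2 therefore hold. Only focal outcomes need to be recorded, since the design determines their friends' outcomes.

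**Few cells are dropped.** Let $\Sigma_z(t)$ be the sum of $L(k,z)$ over individuals $k$ made focal in stages $1,\dots,t$. At any moment in stage $t$, at most $\Sigma_z(t)/x_t$ members of $V_z$ violate the second or third condition for availability. If $z$ is dropped in stage $t$, more than $n_z/4$ members violate one of them, and so
$$\Sigma_z(t)>\frac{x_tn_z}4\ge\frac{t\,n_z}{16J}.\tag{8}$$

Each draw adds to $\Sigma_z/(\theta n_z)$ a variable $X\in[0,1]$, because heavy individuals are never drawn. For a draw from cell $z'$, the conditional mean of $X$ is at most
$$\frac2{n_{z'}}\sum_{k\in V_{z'}}\frac{L(k,z)}{\theta n_z}.$$
By (7), these deterministic bounds sum over one stage to at most $6\beta\mathcal N/\theta\le1/(64J\theta)$. Using $e^X\le1+2X$ and iterating conditional expectations,
$$\mathbb E\exp\Big(\frac{\Sigma_z(t)}{\theta n_z}\Big)\le\exp\Big(\frac{t}{32J\theta}\Big).$$
By Markov's inequality, (8) has probability at most $\exp(-t/(32J\theta))=m^{-t}$. Each cell is thus dropped with probability at most $2/m$.

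**Widths.** Consider a cell that is neither discarded nor dropped and has $\beta n_z\ge64\log m$. Every seeded focal individual is a clean adopter at her target exposure. Given the focal sets and their targets, $M_{z,s_{zt}}$ therefore dominates $\mathrm{Bin}(\lfloor\beta n_z\rfloor,1/2)$.

Except with probability $Jm^{-2}\le1/m$, all these counts are at least $\beta n_z/8$. By (4), the spacing of the targets and the bound on increments in Assumption 2.1,
$$w_z\le8\sqrt{\frac{8\log m}{\beta n_z}}+\frac{4\Lambda}J\,1\{J\le\mathcal N\}.$$
If $\beta n_z<64\log m$, then $\epsilon_z\le1\le8\sqrt{\log m/(\beta n_z)}$.

In all other cases, use $\epsilon_z\le1$. These cases contribute at most $384\xi+3/m$ to $\mathbb E[\bar\epsilon]$. Since $K\log m/(\beta n)=384\xi$, averaging with (5) proves (6). ∎

### A.3 Proof of Theorem 3.6

I use the following theorem of Hall, Puder and Sawin (2018). For every $r$, every connected $l$-regular bipartite graph has an $r$-fold cover whose new eigenvalues are at most $2\sqrt{l-1}$ in absolute value.

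**The network.** Let $l=\mathcal N$, $G=K-2$ and $r=\lfloor n/(2lG)\rfloor\ge1$. Take $G$ disjoint blocks, each such a cover of the complete bipartite graph $K_{l,l}$. A block has $n_b=rl$ *sources* and $n_b$ *receivers*, and $n/4\le Gn_b\le n/2$. Its sources fall into $l$ fibers, and every receiver has exactly one friend in each fiber.

The receivers of each block form one cell. All sources form another cell. Any remaining individuals are isolated and form the last cell, with $b_i=c_i=0$ and $p=0$. Sources have $b_i=0$, $c_i=1/8$ and $p=0$. Receivers have $b_i=c_i=1$. A receiver's exposure $S_i$ is then her number of seeded friends, and the equilibrium is unique.

The eigenvalues of $K_{l,l}$ other than $\pm l$ are zero. For any assignment, the exposures in block $g$, with mean $\bar S_g$, therefore satisfy
$$\sum_{i\text{ receiver in }g}(S_i-\bar S_g)^2\le4(l-1)\,\frac{n_b}4\le l\,n_b.\tag{9}$$

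**The alternatives.** Fix an integer $J$ with $256\le J\le l/2$, and put $h=\lfloor l/(2J)\rfloor\ge l/(4J)$. For $1\le j\le J$, define
$$\psi_j(s)=\big(1-|s-(2j-1)h|/h\big)_+.$$
These functions are positive on disjoint intervals of length $2h$. Set
$$\nu^*=\frac{2048\,m}{GJ},\qquad\kappa=\min\Big\{\frac1{32J},\sqrt{\frac{\log J}{12\,\nu^*}}\Big\},$$
$$p^0(s)=\frac14+\frac s{8l},\qquad p^j=p^0+\kappa\psi_j.$$
Since $\kappa/h\le1/(8l)$, each $p^j$ is nondecreasing, has increments at most $1/(4l)$, and is below $1/2$. It is thus admissible. Give the receivers of block $g$ the response $p^{j_g}$, where the $j_g$ are independent and uniform on $\{1,\dots,J\}$.

**Regret.** For a deployed seed vector, let $f_{gj}$ be the average of $\psi_j(S_i)$ over the receivers of block $g$. Then $f_{gj}\ge0$ and $\sum_jf_{gj}\le1$.

The term $s/(8l)$ in $p^0$ exactly offsets the cost of seeding sources, and a seeded receiver contributes zero. The total welfare of block $g$ is therefore at most $n_b(1/4+\kappa f_{g,j_g})$. Seeding $(2j_g-1)h$ whole fibers attains $n_b(1/4+\kappa)$. Hence the average regret under the prior is at least
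$$\frac{\kappa n_b}n\sum_g\big(1-\mathbb Ef_{g,j_g}\big).\tag{10}$$

**Half of the alternatives are poorly sampled.** Condition on the assignment and the recorded set, which are independent of the $j_g$. Let $\nu_{gj}$ count the recorded free receivers in block $g$ whose experimental exposure has $\psi_j(S_i)>0$. I claim that some set $Q$ of at least $3GJ/4$ pairs $(g,j)$ satisfies $\sum_Q\nu_{gj}\le512\,m$.

If $m=n_e$, take all pairs. Otherwise $m=n/l$. Let $Q$ consist of the pairs for which $\psi_j$ vanishes on $(\bar S_g-l/32,\ \bar S_g+l/32)$. This excludes at most $l/(32h)+2\le J/4$ indices per block. By (9), at most $1024\,n_b/l$ receivers per block have exposure outside this interval. Summing over blocks proves the claim.

By Markov's inequality, at least $GJ/2$ pairs have $\nu_{gj}\le\nu^*$. Call these pairs *poor*.

**Change of measure.** Let $\mathbb E_{g,j}$ denote expectation when block $g$ has response $p^j$ and the other blocks follow the prior. Allow $j=0$. Recorded outcomes of free receivers are independent Bernoulli variables given the responses, and $p^0(1-p^0)\ge3/16$. For a poor pair, the likelihood ratio of $p^j$ to $p^0$ thus has second moment at most
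$$(1+6\kappa^2)^{\nu^*}\le\sqrt J.$$
Since $f_{gj}^2\le f_{gj}$, Cauchy–Schwarz gives $\mathbb E_{g,j}f_{gj}\le J^{1/4}(\mathbb E_{g,0}f_{gj})^{1/2}$. Applying it again and using $\sum_jf_{gj}\le1$,
$$\frac1J\sum_{j:\,(g,j)\text{ poor}}\mathbb E_{g,j}f_{gj}\le J^{-1/4}\le\frac14.$$

The other pairs contribute at most $G/2$ to $\sum_g\mathbb Ef_{g,j_g}$, so this sum is at most $3G/4$. By (10), the average regret is at least
$$\frac\kappa{16}\ge c\min\Big\{\frac1J,\sqrt{\frac{KJ\log J}m}\Big\}.$$
Finally, put $a=m/K$ and choose $J=\min\{\lfloor\mathcal N/2\rfloor,\lfloor(a/\log a)^{1/3}\rfloor\}$. This is at least 256 when $C_0$ is large, and it yields the stated bound. ∎

### A.4 Proof of Theorem 4.1

I identify seed vectors with sets and use the following theorem of Mossel and Roch (2010). Suppose each individual adopts once a monotone submodular function of her adopting friends, equal to zero at the empty set, reaches an independent uniform threshold. Then the expectation of any monotone submodular function of the final set of adopters is monotone and submodular in the seed set.

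Each $q_z$ is concave, nondecreasing and at most $1-\eta$. Treat individuals with threshold zero as additional random seeds. The others respond according to $(q_z(s)-q_z(0))/(1-q_z(0))$, which is concave and vanishes at zero. Hence $g_i$ is an average of monotone submodular functions, and is itself monotone and submodular.

**Locality.** Fix $i$ and $d$, and let $f=P_q(\underline Y_i(d)=1)$. For $1\le t\le T$, let $L_t$ be the set of individuals at distance exactly $t$ from $i$. I first show that
$$g_i(d'\cup L_t)\ge f\quad\text{for every }d'\supseteq d.\tag{11}$$
Take the least equilibrium of the truncated game with seeds $d'\cup L_t$, and set all coordinates at distance at least $t$ to one. The resulting profile weakly exceeds its best response in the full game with seeds $d$. It therefore dominates $\underline Y(d)$, which proves (11).

Next, add the members of $B'\cap L_t$ to $d'$ one at a time in a fixed order. By submodularity, each gain is at least the corresponding gain when all of $L_t$ is added in that order. Taking expectations and using (11),
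$$\mathbb E\,g_i\big(d'\cup(B'\cap L_t)\big)\ge(1-\rho)g_i(d')+\rho\,g_i(d'\cup L_t)\ge(1-\rho)g_i(d')+\rho f.$$
The sets $B'\cap L_t$ are independent. Applying this inequality for $t=1,\dots,T$ gives
$$h_i(d)\ge f-(1-\rho)^T\ge f-1/T.\tag{12}$$

**Regret.** Define
$$W^T(\pi)=\frac1n\sum_i\big(b_ih_i(\pi)-c_i\pi(X_i)\big),$$
and let $\hat W^T$ be its sample analog. Work on the coverage event in the proof of Theorem 3.3. The function $p_z+w_z$ is a concave majorant of $\bar p_z$, so $p_z\le q_z\le p_z+w_z$.

By (12) and monotonicity, $W^T(\pi)\ge W_p(\pi)-1/T$ for every $\pi$. Truncation only lowers adoption. By Lemma 3.2, the deployed policy thus has expected welfare at least $W^T(\hat\pi)-\rho-\bar\epsilon$. Hence
$$\mathrm{Reg}\le\bar\epsilon+\rho+\frac1T+2\sup_{\pi\in\Pi}\big|\hat W^T(\pi)-W^T(\pi)\big|.$$

Given the experiment, $\hat W^T$ is an average of $n_s$ independent terms in $[-1,1]$. These terms depend on $\pi$ through at most $n_s(\mathcal N+1)^T$ covariate values. By Sauer's lemma, they form at most $(n_s(\mathcal N+1)^T+1)^v$ distinct vectors as $\pi$ varies. Symmetrization and the maximal inequality for finite classes bound the expected supremum by
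$$C\sqrt{vT\log\big(n_s(\mathcal N+1)\big)/n_s}.$$
Failure of coverage adds at most $4/m$. ∎

### A.5 Proof of Proposition 4.2

**Coverage.** Identity (1) is deterministic and remains valid. In addition to the conditioning in Lemma 3.1, condition on $\omega$ and on all pairs $(D_j,\Theta_j)$ with $j\ne i$. Clean adopter $i$ is then free with probability $\phi\big(P(\Theta_i\le s_i\mid\Theta_{-i})\big)$. By (3), this lies between $\phi((p_z(s_i)-\Delta)_+)$ and $\phi(p_z(s_i)+\Delta)$.

Reveal the assignments of clean adopters one at a time. The Azuma–Hoeffding inequality shows that $p_z\in\mathcal C_z$ for all $z$ with probability at least $1-2/m$.

**Dominance.** Work on this event, and draw the deployment thresholds one at a time. Given its predecessors, each has distribution function at most $\bar p_z+\Delta$. Sequential quantile coupling shows that the true welfare of any $d$ is at most $W_{\bar p+\Delta}(d)$.

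Each conditional distribution function also lies between $p_z-\Delta$ and $1-\eta/2$. After the top-up, it is therefore at least
$$\min\{1,\ p_z-\Delta+w_z+2\Delta\}\ge\bar p_z+\Delta.$$
The same coupling shows that the true expected welfare of $\hat d\vee B$ is at least $W_{\bar p+\Delta}(\hat d)-\bar\epsilon$. The proof of Theorem 3.3 now applies.

**Rates.** The right side of (4) increases by $2\Delta$. The lower bounds on the counts in Appendix A.2 depend only on the design. In Appendix A.1, each threshold is infinite with conditional probability at least $\eta/2$, so the counts still dominate binomial variables. ∎
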